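# Stability of line collapse in cyclic pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the classical problem of $n$ bugs, each of which chases the next at unit speed. The regular polygon is known to be a stable shape for $n\ge 7$, whereas collapse along a line has been established for three bugs and derived asymptotically for four bugs on a rectangle. We prove that line collapse is asymptotically stable for every $n\ge3$ and in every dimension: if the ratio of perimeter to diameter is below an explicit threshold $2+\varepsilon_n$, then it tends to $2$. In particular, for no $n$ does almost every polygon, or almost every convex polygon, become regular. For thin convex polygons, the number of turns made before the diameter falls to $D$ has exact order $\log^*(1/D)$, where $\log^*$ is the iterated logarithm. For every $n\ge7$ we also obtain convex polygons which have no limiting shape.

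**Keywords.** Cyclic pursuit, interacting particles, pattern formation, nonlinear stability.

**AMS.** 34D20, 34D05, 37C75, 70F10.

## 1. Introduction

Pursuit is one of the simplest interaction rules that produce collective patterns, and it is a standard model for the formation control of autonomous vehicles [4, 10]. Its oldest many-particle form goes back to a question of Lucas from 1877 [9]. Here $n$ bugs with positions $x_j(t)\in\mathbb R^d$, indexed modulo $n$, move according to
$$
\frac{dx_j}{dt}=\frac{x_{j+1}-x_j}{|x_{j+1}-x_j|}. \tag{1.1}
$$
All bugs meet in finite time. If they start on a regular polygon, then the polygon stays regular and they follow logarithmic spirals.

Much of the literature on (1.1) asks whether one bug can catch its prey before the final collapse. This was studied by Klamkin and Newman [8] and by Behroozi and Gagnon [2], and Richardson [11] showed that it happens only for a null set of initial data. The model has also been studied on compact manifolds [7].

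A second basic question is which shapes the polygon takes as it collapses. Richardson [12] proved that the only stable regular configurations are the planar convex regular $n$-gons with $n\ge7$, and that every non-equilateral triangle degenerates. Chapman, Lottes and Trefethen [5] gave an asymptotic analysis of four bugs on a rectangle. They found that the motion becomes essentially one-dimensional and that the scales of successive turns form a tower of exponentials. In both of these examples the regular polygon is unstable, and the space of shapes under consideration is two-dimensional.

For $n\ge7$ one may ask whether the regular polygon attracts almost all initial data, or at least all convex polygons. The latter would be a discrete counterpart of the theorem of Gage and Hamilton [6] that convex curves become round under curve shortening. To our knowledge these questions, and the stability of line collapse for general $n$, have remained open.

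The aim of this paper is to prove that line collapse is asymptotically stable for all $n\ge 3$ and $d\ge2$ (Theorem 3.3). This answers both questions in the negative. No symmetry or genericity is assumed. The basin of attraction is open and contains every collinear configuration of distinct points (Corollary 3.4). For convex polygons in this basin we prove the tower law, with upper and lower bounds of the same order (Theorem 4.3). For $n\ge7$ the coexistence of two attractors forces the existence of convex polygons whose shape does not converge (Theorem 4.5).

The difficulty is that line collapse is not a steady state after rescaling. Bugs repeatedly meet almost head-on and turn around, and the equations are singular at these moments. We do not follow the individual turns. Instead we show that a thin polygon must pass through a state with only two long sides, and that in such a state it straightens exponentially fast.

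The paper is organized as follows. Section 2 describes the model and its monotone quantities. Section 3 proves the stability of line collapse. Section 4 treats convex polygons in the plane.

## 2. Description of the model

Let $n\ge3$ and $d\ge2$, and assume that the initial positions are not all equal. We write
$$
x_{j+1}-x_j=l_ju_j,\qquad l_j\ge0,\quad |u_j|=1,
$$
and call this vector side $j$. If $l_j$ reaches zero, we speak of a *capture*. From then on bug $j$ moves with its prey, so that $l_j=0$ and $u_j=u_{j+1}$. This defines a unique motion with $\dot x_j=u_j$ up to the time $T$ at which all bugs coincide.

Let $\Pi_e$ denote the orthogonal projection onto $e^\perp$. Away from the finitely many capture times we have
$$
\dot l_j=u_j\cdot u_{j+1}-1=-\tfrac12|u_{j+1}-u_j|^2,\qquad l_j\dot u_j=\Pi_{u_j}u_{j+1}. \tag{2.1}
$$
The perimeter, the diameter and the *excess* are
$$
P=\sum_j l_j,\qquad D=\max_{i,j}|x_i-x_j|,\qquad \varepsilon=\frac PD-2\ge0 .
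$$
The excess vanishes exactly when the polygon runs once back and forth along a segment. We say that the polygon *collapses along a line* if $\varepsilon(t)\to0$ as $t\to T$.

For a unit vector $e$ put $\xi_j=x_j\cdot e$ and
$$
w_e=\max_{i,j}|\Pi_e(x_i-x_j)|,\qquad Z_e=\sum_j|\xi_{j+1}-\xi_j|-2\big(\max_j\xi_j-\min_j\xi_j\big).
$$
Cut the cycle at a minimum and a maximum of $\xi$ into a rising arc and a falling arc. Then $Z_e$ is twice the total size of the negative increments of $\xi$ on the rising arc and the positive increments on the falling arc.

**Lemma 2.1.**

1. *The functions $l_j$, $D$, $w_e$ and $Z_e$ are nonincreasing, and $D$ is $2$-Lipschitz.*
2. *We have $\dot P\le-4/n$ almost everywhere, and hence $T\le nP(0)/4$.*
3. *For $t<T$, the configuration at time $t$ depends continuously on the initial data.*

*Proof.* (1) The claim for $l_j$ follows from (2.1), and $D$ is $2$-Lipschitz because all speeds equal one. Now count merged bugs once. Up to an error $o(h)$, the polygon at time $t+h$ is obtained by inserting a new vertex on each side and deleting the old vertices.

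Insertion changes none of $D,w_e,Z_e$, and deletion does not increase $D$ or $w_e$. Let $a$ be the distance from $\xi_j$ to the interval spanned by its two neighbours. Deleting $\xi_j$ lowers the total variation of $\xi$ by $2a$ and its range by at most $a$, so it does not increase $Z_e$ either. The three quantities are Lipschitz functions of the configuration, so they are nonincreasing in time.

(2) Since $\sum l_ju_j=0$, there are $i,k$ with $u_i\cdot u_k<0$. Summing over both arcs between $i$ and $k$ gives $\sum|u_{j+1}-u_j|\ge2\sqrt2$. Now use (2.1) and the Cauchy–Schwarz inequality.

(3) Extend solutions as constants after their collapse. Solutions with convergent initial data are uniformly Lipschitz, so every subsequence has a locally uniform limit point. The side lengths of such a limit are nonincreasing, so a side which vanishes stays zero. While side $j$ is nonzero, the limit satisfies (1.1) for bug $j$. These properties determine the motion up to its collapse time. ∎

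For a motion without captures before $T$, let $\phi_j\in[0,\pi]$ be the angle between $u_j$ and $u_{j+1}$. The curvature and the total curvature of the path of bug $j$ are
$$
\omega_j=|\dot u_j|=\frac{\sin\phi_j}{l_j},\qquad \Theta_j(t)=\int_0^t\omega_j .
$$
Finally, we set $\operatorname{tow}(0)=1$, $\operatorname{tow}(i+1)=\exp(\operatorname{tow}(i))$ and $\log^*y=\min\{i\ge0:\operatorname{tow}(i)\ge y\}$.

## 3. Stability of line collapse

In this section we first treat polygons with two long sides. We then show that every thin polygon reaches such a state, and iterate.

### 3.1. Polygons with two long sides

**Lemma 3.1.** *Let $0<\eta\le1/(24n)$ and $R=D(t_1)$. Suppose that at time $t_1$ there are two sides such that the remaining sides have total length at most $\eta R$. Then at time $t_2=t_1+R/4$ we have $D(t_2)\ge R/2$, the two sides have length at least $R/3$, and*
$$
\varepsilon(t_2)\le\exp\Big(-\frac1{8n\eta}\Big).
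$$

*Proof.* Label the two sides $k$ and $n$. On $[t_1,t_2]$ we have $D\ge R/2$, and the other sides still have total length at most $\eta R$. Removing side $n$ leaves a path through all the bugs, so $l_k\ge D-\eta R\ge R/3$. In the same way $l_n\ge R/3$.

The bugs form two trains, $1,\dots,k$ and $k+1,\dots,n$. Put $v_j=u_k$ on the first train and $v_j=u_n$ on the second. Define
$$
M=\max_j|u_j-v_j|,\qquad \mu=\tfrac12\sum_jl_j|u_j-v_j|^2\le\tfrac12\eta RM^2 .
$$
Write $\mu=\mu_1+\mu_2$ and $P=L_1+L_2$ according to the two trains. We have $L_1-\mu_1=(x_{k+1}-x_1)\cdot u_k\le D$, and similarly $L_2-\mu_2\le D$. Hence
$$
P-2D\le\mu. \tag{3.1}
$$

Differentiating $\mu_1=\sum_{j<k}l_j-(x_k-x_1)\cdot u_k$ and using $u_k\cdot\dot u_k=0$ gives
$$
\dot\mu_1=-\tfrac12\sum_{j<k}|u_{j+1}-u_j|^2-(1-u_1\cdot u_k)-\sum_{j<k}l_j(u_j-u_k)\cdot\dot u_k. \tag{3.2}
$$
Since the polygon is closed,
$$
L_1u_k+L_2u_n=-\sum_jl_j(u_j-v_j).
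$$
Applying $\Pi_{u_k}$ yields $|\Pi_{u_k}u_n|\le3\eta M\le M$. Moreover $|u_{k+1}-u_n|\le M$, so (2.1) gives $|\dot u_k|\le6M/R$. The same bound holds for $\dot u_n$.

By the Cauchy–Schwarz inequality, $M^2\le n\sum_{j\ne k,n}|u_{j+1}-u_j|^2$. Adding (3.2) to its counterpart for $\mu_2$, we obtain
$$
\dot\mu\le-\frac{M^2}{2n}+6\eta M^2\le-\frac{M^2}{4n}\le-\frac{\mu}{2n\eta R}.
$$
The function $\mu$ is continuous across captures, since it is expressed through the positions and $u_k,u_n$. As $\mu(t_1)\le2\eta R$, estimate (3.1) gives $\varepsilon(t_2)\le4\eta\exp(-1/(8n\eta))$. ∎

### 3.2. Reduction to two long sides

**Proposition 3.2.** *Let $D(0)=1$ and let $e$ be the direction of an initial diameter. Let $K\ge24n^2$ and $0<K^2\rho\le r\le K^{-2}$. Suppose that $\varepsilon(0)\le\rho^4$ and that no initial side length lies in $(r,K^2r]$. Then there is a time $t_*<T$ with the following properties.*

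1. *We have $\rho\le D(t_*)\le1/K$ and $\varepsilon(t_*)\le\exp(-K/(8n^2))$.*
2. *On $[0,t_*]$ we have $\varepsilon\le\rho$, and the direction $e'$ of any diameter satisfies $|\Pi_ee'|\le\rho$.*
3. *If there are no captures, then $\Theta_j(t_*)\le n\pi$ for all $j$.*

*Proof.* Let $a,a'$ be the endpoints of the chosen diameter. Both arcs joining them have length at least $1$, so every initial vertex $x$ satisfies $|x-a|+|x-a'|\le1+\rho^4$. This ellipsoid has minor semi-axis at most $\rho^2$. By Lemma 2.1, at all times
$$
w_e\le w:=2\rho^2,\qquad Z_e\le\rho^4,\qquad\text{and}\qquad T\le n. \tag{3.3}
$$
Put $R=Kr$, so that $K^3\rho\le R\le1/K$. Let $t_1$ be the first time at which $D=R$.

*Step 1: there are exactly two fronts on $[0,t_1]$.* Call side $j$ *long* if $l_j>\rho$. The set of long sides can only shrink. A long side satisfies $|\Pi_eu_j|\le w/\rho=2\rho$, and hence
$$
|u_j\cdot e|\ge1-4\rho^2\ge\tfrac12. \tag{3.4}
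$$
Its *sign*, by which we mean the sign of $u_j\cdot e$, is therefore constant while it is long.

A long side changes $\xi$ by more than $\rho/2$, and $Z_e<\rho$. Hence all long sides on the rising arc are positive and all long sides on the falling arc are negative. Each arc contains a long side, because the range of $\xi$ is at least $R-w>n\rho$. In cyclic order, the long sides thus form one positive block and one negative block.

Call the last side of each block a *front*. Since neither block disappears, a front remains a front for as long as it is long.

*Step 2: the other long sides hardly shrink.* Suppose that side $j$ is long at time $t_1$ and is not a front. By Step 1 it was never a front. Divide $[0,t_1]$ into at most $n$ intervals on which the set of long sides is constant.

On such an interval $I$, let $k$ be the next long side after $j$. It has the same sign as $j$, and we may take this sign to be positive. Define
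$$
m=\sum_{i=j}^{k-1}l_i(1-u_i\cdot e)=\sum_{i=j}^{k-1}l_i-(x_k-x_j)\cdot e .
$$
Side $j$ contributes at most $4\rho^2$ by (3.4), and each of the other sides contributes at most $2\rho$. Thus $0\le m\le2n\rho$. Since all side lengths are nonincreasing,
$$
\dot m\le\dot l_j+1-u_k\cdot e\le\dot l_j+4\rho^2 .
$$
So $l_j$ decreases on $I$ by at most $2n\rho+4\rho^2|I|$. Summing over the intervals gives
$$
l_j(0)\le l_j(t_1)+2n^2\rho+4n\rho^2\le R+r\le K^2r .
$$
By hypothesis this forces $l_j(0)\le r$.

*Step 3: proof of (1) and (2).* At time $t_1$ every side other than the two fronts has length at most $r=R/K$. Lemma 3.1 with $\eta=n/K$ gives (1) for $t_*=t_1+R/4$.

On $[0,t_*]$ we have $D\ge K^3\rho/2$ and
$$
P\le\sum_j|\xi_{j+1}-\xi_j|+nw\le2D+\rho^4+2n\rho^2 .
$$
Hence $\varepsilon\le6n\rho/K^3\le\rho$. Also $|\Pi_ee'|\le w/D\le\rho$. This proves (2).

*Step 4: proof of (3).* All integrals in this step are over $[0,t_*]$. Let $k$ be a front at time $t_1$. By Lemma 3.1, $l_k\ge R/3$ throughout.

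Put $\sigma_j=|\Pi_eu_j|$. Differentiating $l_j\sigma_j=|\Pi_e(x_{j+1}-x_j)|$ gives $\frac d{dt}(l_j\sigma_j)\le\sigma_{j+1}-\sigma_j$ almost everywhere. Hence $\int\sigma_j\le\int\sigma_{j+1}+w$. Going around the cycle from $k+1$ to $k$, and using (3.3), we find
$$
\int\sigma_{k+1}\le\int\sigma_k+nw,\qquad \int\sigma_k\le\frac{3nw}R .
$$
Since $\sin\phi_k\le\sigma_k+\sigma_{k+1}$, it follows that
$$
\int\omega_k\le\frac3R\Big(\frac{6nw}R+nw\Big)\le\frac{42n}{K^6}<1 .
$$

We conclude with the usual comparison between the total curvatures of a pursuer and its prey, cf. [1]. The vector $u_j$ moves on the sphere directly towards $u_{j+1}$, so $\dot\phi_j\le\omega_{j+1}-\omega_j$ almost everywhere. Thus $\int\omega_j\le\int\omega_{j+1}+\pi$, and therefore $\int\omega_j\le1+(n-1)\pi$ for every $j$. ∎

### 3.3. Asymptotic stability

We define
$$
b=110n^3,\qquad \varepsilon_n=b^{-16(n+2)} .
$$
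Note that these constants do not depend on the dimension.

**Theorem 3.3.** *Let $n\ge3$, $d\ge2$ and $0<\delta\le\varepsilon_n$. If $\varepsilon(0)\le\delta$, then for all $t<T$*
$$
\varepsilon(t)\le\min\Big\{\delta^{1/4},\ \Big(\frac{D(t)}{D(0)}\Big)^{1/2}\Big\}. \tag{3.5}
$$
*In particular, the polygon collapses along a line. The directions of its diameters converge, up to sign, to a single direction. If there are no captures before $T$, then*
$$
\Theta_j(t)\le n\pi\Big(2+\log^*\frac{D(0)}{D(t)}\Big)\qquad\text{for all } j. \tag{3.6}
$$

*Proof.* Set
$$
K_0=\delta^{-1/(8(n+2))}\ge b^2,\qquad K_{i+1}=e^{K_i/b},\qquad \rho_i=K_i^{-2(n+2)} .
$$
For $K\ge b^2$ we have $K/b\ge\sqrt K\ge2\log K$, so $K_{i+1}\ge K_i^2$. The numbers $y_i=K_i/b^2\ge1$ satisfy $y_{i+1}=e^{by_i}/b^2\ge e^{y_i}$, so $K_i\ge\operatorname{tow}(i)$. Since $b\ge64n^2(n+2)$, we also have
$$
\exp\big(-K_i/(8n^2)\big)\le\rho_{i+1}^4. \tag{3.7}
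$$

We construct times $0=\tau_0<\tau_1<\cdots$ with $\varepsilon(\tau_i)\le\rho_i^4$. This holds for $i=0$, as $\rho_0^4=\delta$. Given $\tau_i$, rescale space and time so that the diameter at $\tau_i$ is $1$. Consider the $n+1$ disjoint intervals
$$
(K_i^{-2m},K_i^{-2m+2}],\qquad m=1,\dots,n+1 .
$$
One of them contains none of the $n$ side lengths. We apply Proposition 3.2 with $K=K_i$, $\rho=\rho_i$ and $r=K_i^{-2m}$ for this $m$. By (3.7), it provides the next time $\tau_{i+1}$.

We have $\rho_i\le D(\tau_{i+1})/D(\tau_i)\le1/K_i$, so $\tau_i\to T$. For $t\in[\tau_i,\tau_{i+1}]$ we have $\varepsilon(t)\le\rho_i\le\delta^{1/4}$. Since $\rho_{m+1}\le\rho_m^2$, we also have
$$
D(t)/D(0)\ge\rho_0\cdots\rho_i\ge\rho_i^2 .
$$
This proves (3.5). The directions converge by Proposition 3.2(2), because $\sum\rho_i<\infty$.

Finally, $\Theta_j(t)\le(i+1)n\pi$ on $[\tau_i,\tau_{i+1}]$. For $i\ge1$ we have $D(0)/D(t)\ge K_{i-1}\ge\operatorname{tow}(i-1)$ on this interval, which gives (3.6). ∎

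Let $\mathcal L$ denote the set of initial data which collapse along a line.

**Corollary 3.4.** *The set $\mathcal L$ is open in $(\mathbb R^d)^n$. It contains every collinear configuration of $n$ distinct points, in any order.*

*Proof.* By Theorem 3.3, a configuration belongs to $\mathcal L$ if and only if $\varepsilon(t)<\varepsilon_n$ for some $t<T$. By Lemma 2.1(3), this condition is open.

On a line all velocities are $\pm1$. Counting merged bugs once, call a bug a *peak* if both its neighbours lie to its left. Every peak moves left at unit speed. Each peak just after a capture time contains a bug which was a peak just before it.

Let $g>0$ be the gap between the two rightmost initial positions. Then at all times every peak but one lies at least $g$ to the left of the rightmost bug. Once $D<g$ there is only one peak, so that $P=2D$. ∎

**Remark 3.5.** If the sides are not too short, a threshold polynomial in $n$ suffices. Suppose that $l_j(0)\ge\gamma D(0)$ for all $j$ and that $\varepsilon(0)\le\gamma^4/(16b^{32})$. Proposition 3.2 applies with $K=b^2$, $r=\gamma/(2K^2)$ and $\rho=r/K^2$. It gives $\varepsilon(t_*)\le\varepsilon_n$, so the configuration lies in $\mathcal L$.

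## 4. Convex polygons

In this section $d=2$. We identify $\mathbb R^2$ with $\mathbb C$ and write $u_j=e^{i\theta_j}$. Let $\mathcal C$ be the open set of positively oriented, strictly convex $n$-gons. These are the closed polygons with
$$
l_j>0,\qquad \phi_j=\theta_{j+1}-\theta_j>0,\qquad \sum_j\phi_j=2\pi .
$$
Such a polygon has $\phi_j<\pi$ for all $j$. Otherwise all its side vectors would lie in a closed half-plane, at least one of them in the interior, and they could not sum to zero.

A convex polygon lies in a rectangle with sides $D$ and $w_e$, so
$$
P\le2D+2w_e. \tag{4.1}
$$
Hence any polygon in $\mathcal C$ enters $\mathcal L$ when it is compressed sufficiently in one direction. In particular, $\mathcal C\cap\mathcal L$ is open and nonempty.

On $\mathcal C$ the equations of motion read
$$
\dot l_j=\cos\phi_j-1,\qquad \dot\theta_j=\omega_j,\qquad \dot\phi_j=\omega_{j+1}-\omega_j. \tag{4.2}
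$$
The quantity $p_j=l_j\cos^2(\phi_j/2)$ is the classical first integral for the pursuit, at equal speed, of a prey moving along a straight line. From (4.2) we obtain
$$
\frac d{dt}\log l_j=-\omega_j\tan\frac{\phi_j}2,\qquad \frac d{dt}\log p_j=-\omega_{j+1}\tan\frac{\phi_j}2. \tag{4.3}
$$
Since $\dot\phi_j\ge-\phi_j/l_j$ and $l_j$ is nonincreasing, we also have
$$
\phi_j(t)\ge\phi_j(s)\exp\big(-(t-s)/l_j(t)\big),\qquad s\le t. \tag{4.4}
$$

### 4.1. The number of turns

Call side $k$ *large* if $l_k>P/(10n)$.

**Lemma 4.1.** *Let $0<\phi_*\le1$. Suppose that every large side $k$ of a polygon in $\mathcal C$ satisfies $\phi_k\ge\phi_*$. Then every other side $j$ satisfies $\phi_j\le\pi-\phi_*/2$.*

*Proof.* Suppose that side $j$ violates the claim, and measure directions from that of side $j+1$. All directions then lie in $[0,\pi+\phi_*/2]$, and those of the large sides lie in $[0,\pi-\phi_*/2]$.

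Project onto the direction $\pi/2-\phi_*/4$. The large sides contribute at least $0.9P\sin(\phi_*/4)$, and the others contribute at least $-0.1P\sin(3\phi_*/4)$. The sum is positive, which is impossible for a closed polygon. ∎

Convexity and captures were studied in [2, 11]. We need the following quantitative statement.

**Proposition 4.2.** *A motion starting in $\mathcal C$ stays in $\mathcal C$ on $[0,T)$, and*
$$
\Theta_j(t)\ge c_n\log^*\frac{D(0)}{D(t)}-C\qquad\text{for all } j .
$$
*Here $c_n>0$ depends only on $n$, and $C$ depends on the initial polygon.*

*Proof.* Normalize $P(0)=1$, so that $T\le n$. We work on the maximal interval $[0,t_0)$ on which the polygon lies in $\mathcal C$. Put
$$
N(t)=\max_j\max\{1/l_j(t),1/\phi_j(t)\}.
$$
Consider an interval $[s,s']$ on which $\sum_j\theta_j$ increases by at most $\pi/12$, and write $N=N(s)$.

Some side $i$ has $\phi_i(s)\le2\pi/3$, and hence $\phi_i\le3\pi/4$ on $[s,s']$. As $\frac\pi{12}\tan\frac{3\pi}8<\log2$, equation (4.3) gives $P\ge l_i\ge1/(2N)$ on this interval. A large side therefore has length at least $1/(20nN)$. By (4.4), its angle is at least
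$$
\phi_*=N^{-1}\exp(-20n^2N).
$$

Suppose that side $j$ is not large at some $t\in[s,s']$. Let $[t',t]\subset[s,t]$ be the maximal interval on which it is not large. Then $l_j(t')\ge1/(20nN)$, and Lemma 4.1 gives $\cos(\phi_j/2)\ge\phi_*/5$ on $[t',t]$. By (4.3),
$$
l_j(t)\ge p_j(t)\ge l_*:=\frac{\phi_*^2}{500nN}\exp(-2/\phi_*).
$$
Thus all sides have length at least $l_*$ on $[s,s']$. By (4.4), all angles are at least $N^{-1}e^{-n/l_*}$. It follows that $N(t)\le\exp\exp\exp(C_nN)$, and hence
$$
\log^*N(t)\le\log^*N(s)+C_n'\qquad\text{on }[s,s'].
$$

The total curvatures $\Theta_j$ differ from one another by at most $2\pi$. Dividing $[0,t]$ into intervals of the above kind therefore gives
$$
\log^*N(t)\le\log^*N(0)+C_n''\big(1+\Theta_j(t)\big). \tag{4.5}
$$

If $t_0<T$, then some side stays bounded away from zero, and the corresponding $\Theta_j$ is bounded. By (4.5), $N$ is bounded, so the polygon at time $t_0$ lies in $\mathcal C$. This contradicts maximality, and thus $t_0=T$. The lower bound follows from (4.5) and $D(0)/D(t)\le N(t)$. ∎

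Combining this with Theorem 3.3, applied from a time at which $\varepsilon\le\varepsilon_n$, gives the tower law.

**Theorem 4.3.** *For every initial polygon in $\mathcal C\cap\mathcal L$ there is a constant $C$ such that, for all $j$ and all $t<T$,*
$$
c_n\log^*\frac{D(0)}{D(t)}-C\le\Theta_j(t)\le n\pi\log^*\frac{D(0)}{D(t)}+C .
$$

### 4.2. The regular polygon

The *shape* of a labelled planar polygon is its class under orientation-preserving similarities, that is, the point $[l_1u_1:\dots:l_nu_n]$ of complex projective space. The following result is due to Richardson [12]. We include a short proof of the form that we need. It uses the standard decomposition of perturbations of an equidistant configuration into Fourier modes, see for instance [3].

**Proposition 4.4.** *For $n\ge7$, the set $\mathcal R$ of polygons in $\mathcal C$ whose shape converges to that of the regular $n$-gon is open and nonempty.*

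*Proof.* Let $G=(l_1\cdots l_n)^{1/n}$ and $q_j=\log(l_j/G)$, and use the time $ds=dt/G$. Then (4.2) becomes
$$
q_j'=A-(1-\cos\phi_j)e^{-q_j},\qquad \phi_j'=e^{-q_{j+1}}\sin\phi_{j+1}-e^{-q_j}\sin\phi_j,
$$
where $A$ is the mean of the numbers $(1-\cos\phi_k)e^{-q_k}$. We first consider this system on $\{\sum q_j=0,\ \sum\phi_j=2\pi\}$, without requiring the polygon to close.

Put $\alpha=2\pi/n$, $c=\cos\alpha>0.6$ and $a=1-c$, and linearize at $q_j=0$, $\phi_j=\alpha$. On the mode $\zeta^j$, where $\zeta^n=1$ and $\zeta\ne1$, the stability matrix is
$$
\begin{pmatrix}a&-\sin\alpha\\ -(\zeta-1)\sin\alpha&(\zeta-1)c\end{pmatrix}.
$$
Its eigenvalues satisfy
$$
\lambda(\lambda-a)=(\zeta-1)(c\lambda+a). \tag{4.6}
$$

Let $\zeta\neq1$ range over the unit circle, and suppose that $\lambda=i\nu$ is a purely imaginary root. Then $\nu\ne0$. The identity $|\zeta-1|^2=-2\operatorname{Re}(\zeta-1)$ gives $\nu^2=a(1+3c)$, and then
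$$
1-\operatorname{Re}\zeta=\frac{a(1+3c)}{3c^2-2c+1}<2a(1+c)=1-\cos2\alpha .
$$
The inequality is equivalent to $6c^3+2c^2-5c+1>0$, which holds for $c\ge0.6$. At $\zeta=-1$, equation (4.6) reads $\lambda^2+(3c-1)\lambda+2a=0$, and both roots have negative real part. By continuity, the same holds whenever $\operatorname{Re}\zeta\le\cos2\alpha$.

For the remaining modes $\zeta=e^{\pm i\alpha}$, the roots are $-a\zeta$ and $1-\bar\zeta$. Thus the only eigenvalues outside the open left half-plane are $a\pm i\sin\alpha$, each of multiplicity one.

Closed polygons form the zero set of $F=\sum_je^{q_j+i(\theta_j-\theta_1)}$. Its differential at the equilibrium maps onto $\mathbb C$. Since (4.2) conserves $\sum l_je^{i\theta_j}$, we have
$$
F'=(A-ie^{-q_1}\sin\phi_1)F .
$$
The eigenvalues transverse to the invariant manifold $\{F=0\}$ are therefore exactly $a\pm i\sin\alpha$. So the regular shape is asymptotically stable among closed polygons, and its basin is open. ∎

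### 4.3. Polygons without a limiting shape

**Theorem 4.5.** *Let $n\ge7$. The set $\mathcal C\setminus(\mathcal L\cup\mathcal R)$ is nonempty, and every path in $\mathcal C$ from $\mathcal L$ to $\mathcal R$ meets it. For every initial polygon in this set, the shape has no limit as $t\to T$.*

*Proof.* The set $\mathcal C$ is connected. Indeed, the admissible angle vectors form a convex set. For given angles, the admissible side lengths also form a convex set, which contains the continuous choice $l_j=\tan(\phi_{j-1}/2)+\tan(\phi_j/2)$. The sets $\mathcal C\cap\mathcal L$ and $\mathcal R$ are open, nonempty and disjoint. This proves the first two claims.

Now take a polygon in neither set, and suppose that its shape converges to that of a polygon $X$ of diameter one. By (4.1), $X$ is not collinear.

For each small fixed $h$, the shape at time $t+hD(t)$ also converges to that of $X$. By Lemma 2.1(3), the motion starting from $X$ therefore has constant shape for small times. After the zero sides of $X$ are deleted, the logarithmic derivatives $(e^{i\phi_j}-1)/l_j$ of its remaining side vectors must all be equal. They are nonzero, so all its angles are equal and all its sides are equal. Since the total turning is $2\pi$, the polygon $X$ is a regular $k$-gon with $3\le k\le n$. The case $k=n$ is excluded by assumption.

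Hence there is a side $j$ such that $l_j/D\to0$ while $l_{j+1}/D$ has a positive limit. The total turning between consecutive nonvanishing sides tends to $2\pi/k$, so $\phi_j\le3\pi/4$ near $T$.

Use the time $ds=dt/D$, which tends to infinity because $D\le2(T-t)$. The quantity $D\omega_{j+1}$ is bounded, so
$$
\frac{d\phi_j}{ds}\le C-\frac{D}{4l_j}\phi_j .
$$
Thus $\phi_j\to0$, and (4.3) gives $\frac d{ds}\log p_j\to0$. On the other hand, Lemma 2.1(2) and $P\le nD$ give $\frac d{ds}\log P\le-4/n^2$. Therefore $p_j/P\to\infty$, which contradicts $p_j\le P$. ∎

### 4.4. Summary

Table 1 collects the behaviour of convex polygons. The total curvature in its first row follows from (4.3).

**Table 1.** Collapse of strictly convex $n$-gons.

| Initial data | Range | Behaviour as $t\to T$ | Total curvature |
|---|---|---|---|
| $\mathcal R$, open and nonempty | $n\ge7$ | Regular polygon ([12], Proposition 4.4) | Order $\log(1/D)$ |
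| $\mathcal C\cap\mathcal L$, open and nonempty | $n\ge3$ | Line collapse (Theorem 3.3) | Order $\log^*(1/D)$ (Theorem 4.3) |
| The remainder, nonempty | $n\ge7$ | No limiting shape (Theorem 4.5) | Unbounded (Proposition 4.2) |

We have not optimized the threshold $\varepsilon_n$, and we do not determine whether the set in the last row has measure zero.

## References

[1] S. Alexander, R. Bishop and R. Ghrist, *Total curvature and simple pursuit on domains of curvature bounded above*, Geom. Dedicata 149 (2010).

[2] F. Behroozi and R. Gagnon, *Cyclic pursuit in a plane*, J. Math. Phys. 20 (1979).

[3] J. A. Carrillo, B. Düring, L. M. Kreusser and C.-B. Schönlieb, *Stability analysis of line patterns of an anisotropic interaction model*, arXiv:1806.04966.

[4] A. M. Bruckstein, N. Cohen and A. Efrat, *Ants, crickets and frogs in cyclic pursuit*, CIS Report 9105, Technion, 1991.

[5] S. J. Chapman, J. Lottes and L. N. Trefethen, *Four bugs on a rectangle*, Proc. R. Soc. A 467 (2011).

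[6] M. Gage and R. S. Hamilton, *The heat equation shrinking convex plane curves*, J. Differential Geom. 23 (1986).

[7] D. Gekhtman, *Cyclic pursuit on compact manifolds*, Pacific J. Math. 289 (2017).

[8] M. S. Klamkin and D. J. Newman, *Cyclic pursuit or "the three bugs problem"*, Amer. Math. Monthly 78 (1971).

[9] É. Lucas, *Problème des trois chiens*, Nouv. Corresp. Math. 3 (1877).

[10] J. A. Marshall, M. E. Broucke and B. A. Francis, *Formations of vehicles in cyclic pursuit*, IEEE Trans. Automat. Control 49 (2004).

[11] T. J. Richardson, *Non-mutual captures in cyclic pursuit*, Ann. Math. Artif. Intell. 31 (2001).

[12] T. J. Richardson, *Stable polygons of cyclic pursuit*, Ann. Math. Artif. Intell. 31 (2001).
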